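\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\DeclareMathOperator{\fv}{FV}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fvz}{\fv_{\Z}}
\newcommand{\htop}{h_{\mathrm{top}}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{questi}[thmi]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{step}{Step}

\begin{document}

\title[Integral filling volume in dimension three]{Integral filling volume of $3$-manifold automorphisms, and topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the self-homeomorphisms $f$ of closed oriented $3$-manifolds with vanishing integral filling volume. The integral simplicial volume of the mapping torus of $f^k$ either grows linearly or is $O(\log^2k)$, and the second case is always explained by twists along tori. For connected sums of copies of $S^1\times S^2$, the filling volume vanishes exactly when the induced automorphism of the free group grows at most linearly. This leads to diffeomorphisms with zero entropy and positive integral filling volume. We also answer in the negative a question of Bertolotti and Frigerio: a fixed aspherical manifold can carry diffeomorphisms of equal entropy whose mapping tori have unbounded simplicial volume.
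\end{abstract}

\maketitle

\section{Introduction}

Manifolds are closed, connected and oriented unless we say otherwise, and self-homeomorphisms preserve the orientation. The \emph{integral simplicial volume} $\|M\|_\Z$ of a manifold $M$ is the least $\ell^1$-norm of an integral singular fundamental cycle. The infimum over real fundamental cycles is Gromov's \emph{simplicial volume} $\|M\|$.

Let $f$ be a self-homeomorphism of $M$, with mapping torus $M\rtimes_fS^1$. Bertolotti and Frigerio defined the real and the integral \emph{filling volume} of $f$, and proved in~\cite{BF1,BF2} that
\[
\fv_\R(f)=\|M\rtimes_fS^1\|\,,\qquad \fvz(f)=\lim_{k\to\infty}\frac{\|M\rtimes_{f^k}S^1\|_\Z}{k}\ .
\]
They also showed that $\fvz$ vanishes on Dehn twists, and deduced that a surface automorphism has positive integral filling volume precisely when it is Anosov or has a pseudo-Anosov component~\cite{BF2}. On tori of any dimension, Bertolotti and Had\v{z}iosmanovi\'c proved that $\fvz$ is comparable to the minimal topological entropy of the homotopy class~\cite{BH}. Thus, in both cases, $\fvz$ vanishes exactly when the minimal entropy does.

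\subsection*{Integral filling volume in dimension three}
The real filling volume of every $3$-manifold automorphism is zero, by a theorem of Bucher and Neofytidis~\cite{BN}. Our main result determines when the integral one is. A \emph{torus twist} of a $3$-manifold is a homeomorphism which is supported in an embedded copy of $(\R/\Z)^2\times[0,1]$, and is given there by $(x,y,r)\mapsto(x+r,y,r)$. The torus is allowed to be compressible.

\begin{thmi}\label{main}
For a self-homeomorphism $f$ of a $3$-manifold $M$, the following conditions are equivalent:
\begin{enumerate}
\item $\fvz(f)=0$;
\item $\|M\rtimes_{f^k}S^1\|_\Z=O(\log^2k)$;
\item there exist $m\geq1$, torus twists $\tau_1,\dots,\tau_c$ and polynomially bounded sequences of integers $n_1(k),\dots,n_c(k)$ such that, for every $k\geq1$, the maps $f^{mk}$ and $\tau_1^{n_1(k)}\cdots\tau_c^{n_c(k)}$ induce the same element of $\out(\pi_1M)$.
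\end{enumerate}
\end{thmi}

Recall that an outer automorphism $\phi$ has \emph{polynomial} (resp.~\emph{at most linear}) \emph{growth} if, for every $g$, the length of the conjugacy class $\phi^k(g)$ is bounded by a polynomial (resp.~linear) function of $k$. The classification takes two different forms for irreducible manifolds and for manifolds with free fundamental group.

\begin{cori}\label{growth}
Let $f$ be a self-homeomorphism of a $3$-manifold $M$.
\begin{enumerate}
\item If $M$ is irreducible, then $\fvz(f)=0$ if and only if $f_*$ has polynomial growth.
\item If $M=\#_r(S^1\times S^2)$, then $\fvz(f)=0$ if and only if $f_*\in\out(F_r)$ has at most linear growth.
\end{enumerate}
\end{cori}

\subsection*{Filling volumes versus entropy}
By Corollary~\ref{growth}, quadratic growth on a free group already forces positivity. This breaks the link with entropy which holds for surfaces and tori.

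\begin{thmi}\label{zero}
For every $n\geq3$ there exists a $C^\infty$ diffeomorphism $f$ of an $n$-manifold such that $\htop(f)=0$ and $\fvz(f)>0$.
\end{thmi}

On a fixed surface, the volume of a mapping torus is bounded by a constant times the entropy of its monodromy~\cite{KM}. Bertolotti and Frigerio asked whether every manifold $M$ admits a constant $C$ such that $\fv_\R(f)\leq C\cdot\htop(f)$ for all $f$ \cite[Question 1.11]{BF1}. The answer is negative, and in fact no function of the entropy gives an upper bound.

\begin{thmi}\label{real}
Let $n=8$ or $n\geq10$. There exist an aspherical $n$-manifold $M$ and $C^\infty$ diffeomorphisms $f_N$ of $M$, all with the same finite topological entropy, such that
\[
\lim_{N\to\infty}\|M\rtimes_{f_N}S^1\|=+\infty\ .
\]
\end{thmi}

\subsection*{A lower bound for the integral filling volume}
The lower bounds for $\fvz$ in~\cite{BF1,BH} come from simplicial or hyperbolic volume, and from torsion in homology. We use a different mechanism. On the $k$-th cyclic cover of the mapping torus we construct $k$ non-trivial cocycles of degree two, with twisted coefficients, such that on average only boundedly many of them are non-zero on any given triangle. By Poincar\'e duality, every fundamental cycle then has linearly many simplices. One consequence holds in all dimensions.

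\begin{thmi}\label{hyp}
Suppose that the natural map $\pi_1(M\rtimes_fS^1)\to\Z$ factors through an epimorphism onto a group $H$ which is not virtually cyclic. If $H$ is hyperbolic, or if $H$ is residually finite and hyperbolic relative to a finite family of proper subgroups, then $\fvz(f)>0$.
\end{thmi}

Counting thin triangles in order to bound complexity from below goes back to Cooper~\cite{Cooper}. Lazarovich developed this idea to show that the complexity of finite index subgroups of a hyperbolic group is linear in the index~\cite{Laz}. Our proof of Theorem~\ref{hyp} is in the same spirit, and uses a randomized version of the cylinders of Rips and Sela~\cite{RS}. A separate argument is needed because the complex underlying a fundamental cycle need not have the same fundamental group as the manifold.

In the polynomial case we adapt Brooks' counting quasimorphisms~\cite{Brooks} to a hierarchy of trees. Hierarchies of this kind were used to study homology growth in~\cite{AGHK}. For other volume-like invariants of polynomially growing free-by-cyclic groups see~\cite{BC,GL}.

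Theorems~\ref{zero} and~\ref{real} leave the following question open.

\begin{questi}
Does the mapping torus of a $C^\infty$ diffeomorphism with zero entropy always have vanishing simplicial volume?
\end{questi}

\subsection*{Plan of the paper}
In Section~\ref{lower:sec} we establish our criterion for positivity and prove Theorem~\ref{hyp}. Section~\ref{three:sec} contains the proofs of Theorem~\ref{main} and Corollary~\ref{growth}. The examples of Theorems~\ref{zero} and~\ref{real} are constructed in Section~\ref{entropy:sec}.

\section{Cocycles and integral filling volume}\label{lower:sec}

We write $G=\pi_1M$ and $\Gamma=\pi_1(M\rtimes_fS^1)$. Let $\chi\colon\Gamma\to\Z$ be the epimorphism with kernel $G$ for which the elements of $\chi^{-1}(1)$ act on $G$ by representatives of $f_*$.

We have $\fvz(f^m)=m\fvz(f)$. By lifting fundamental cycles, we also have $\fvz(f')\leq d\cdot\fvz(f)$ whenever $f'$ is a lift of $f$ to a $d$-sheeted cover. Hence positivity may be checked after passing to powers and to finite covers.

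We say that $f$ has an \emph{expanding virtual eigenvalue} if a lift of a power of $f$ to a finite cover $M'$ has an eigenvalue of modulus greater than one on $H_1(M';\R)$. In this case $\fvz(f)>0$, by~\cite[Theorem 2]{BH}.

\subsection{A criterion for positivity}
A \emph{graded module} is a $\Gamma$-module $V=\bigoplus_{j\in\Z}V_j$ such that $\gamma V_j=V_{j+\chi(\gamma)}$. For $v\in V$ we denote by $|v|$ the number of non-zero components of $v$. If $q$ is a function of two variables, we set $\delta q(x_0,x_1,x_2)=q(x_1,x_2)-q(x_0,x_2)+q(x_0,x_1)$.

\begin{prop}\label{criterion}
Let $X$ be a $\Gamma$-set and let $V$ be a graded module. Let $q=(q_j)\colon X^2\to\prod_jV_j$ be an equivariant map, possibly depending on a random parameter. Suppose that:
\begin{itemize}
\item[(a)] for every value of the parameter and all $x_0,x_1\in X$, we have $q_j(x_0,x_1)=0$ when $j$ is sufficiently negative;
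\item[(b)] $\delta q$ takes values in $V$, and there is a constant $C$ which bounds the expectation of $|\delta q(x_0,x_1,x_2)|$ for every triple;
\item[(c)] there are $x\in X$ and $g\in G$ such that, for every value of the parameter, $q_j(x,gx)\notin(g-1)V_j$ for infinitely many $j$.
\end{itemize}
Then $\|M\rtimes_{f^k}S^1\|_\Z\geq k/C$ for every $k\geq 1$.
\end{prop}

\begin{proof}
Fix the parameter, and consider the homogeneous cocycle
\[
c(\gamma_0,\gamma_1,\gamma_2)=\delta q(\gamma_0x,\gamma_1x,\gamma_2x)\ .
\]
We first show that $[c]\neq0$ in $H^2(\Gamma;V)$. If $c=\delta q'$ for an equivariant map $q'\colon\Gamma^2\to V$, then $u(\gamma)=q(x,\gamma x)-q'(1,\gamma)$ is a crossed homomorphism $\Gamma\to\prod_jV_j$. Its components restrict to crossed homomorphisms $u_j\colon G\to V_j$. Since $G$ is finitely generated, (a) implies that $u_j$ vanishes on $G$ when $j$ is sufficiently negative. If $\chi(t)=1$ and $h\in G$, then
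\[
u_{j+1}(tht^{-1})=t\,u_j(h)+(1-tht^{-1})\,u_{j+1}(t)\ .
\]
By induction, every $u_j$ is principal on $G$, so $u_j(g)\in(g-1)V_j$. This contradicts (c), because $u_j(g)=q_j(x,gx)$ for all but finitely many $j$.

Now let $E=M\rtimes_{f^k}S^1$ and $\Gamma_k=\pi_1E=\chi^{-1}(k\Z)$. For $i\in\Z/k$, let $c^{(i)}$ be the component of $c$ in the $\Gamma_k$-module $V^{(i)}=\bigoplus_{j\equiv i}V_j$. The module $V$ is coinduced from $V^{(i)}$, so by Shapiro's Lemma $c^{(i)}$ defines a non-zero class in $H^2(\Gamma_k;V^{(i)})$.

Choose a $\Gamma$-equivariant map of sets from the universal cover $\widetilde E$ to $\Gamma$. By evaluating on vertices, we regard $c$ and $c^{(i)}$ as equivariant singular cocycles on $\widetilde E$. The classifying map of $E$ is $2$-connected, hence $[c^{(i)}]\neq0$ in $H^2(E;V^{(i)})$.

Let $z$ be an integral fundamental cycle of $E$ with simplices $\sigma_1,\dots,\sigma_s$, and let $\Delta_l$ be a lift to $\widetilde E$ of the front $2$-face of $\sigma_l$. By Poincar\'e duality with local coefficients, the cap product of $z$ with $c^{(i)}$ is non-zero. So for every $i$ there is an $l$ such that $c^{(i)}(\Delta_l)\neq0$, and therefore $k\leq\sum_l|c(\Delta_l)|$. Taking expectations we get $k\leq Cs\leq C\|z\|_1$.
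\end{proof}

\subsection{Hyperbolic quotients}
We now prove Theorem~\ref{hyp}. We still write $\chi$ for the induced map $H\to\Z$. Its kernel is the image of $G$, and is infinite.

\begin{step}[Reduction to the hyperbolic case]
Suppose that $H$ is residually finite and hyperbolic relative to proper subgroups $P_1,\dots,P_r$. The infinite normal subgroup $\ker\chi$ contains a loxodromic element, and we may add its maximal virtually cyclic overgroup $P_0$ to the peripheral family~\cite{Osin1}.

The Dehn filling theorem~\cite[Theorem 1.1]{Osin2} provides a finite subset of $H\setminus\{1\}$ with the following property. If subgroups $N_i\lhd P_i$ avoid it, then the groups $P_i/N_i$ embed in $H/\langle\!\langle N_0,\dots,N_r\rangle\!\rangle$, and this quotient is hyperbolic relative to them. Take a normal subgroup $K$ of finite index in $H$ which avoids this set. Put $N_0=1$, and $N_i=P_i\cap K\cap\ker\chi$ for $i\geq 1$. All the $P_i/N_i$ are virtually cyclic, so the quotient is hyperbolic. Moreover, $\chi$ descends to it and still has infinite kernel.

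We may thus assume that $H$ is hyperbolic. We fix $g\in G$ whose image in $H$ has infinite order.
\end{step}

\begin{step}[Random cylinders]
Let $d$ be the word metric of a finite generating set of $H$ on which $|\chi|\leq1$. Choose geodesics $[x,y]$ equivariantly for all ordered pairs, and denote Gromov products by $(x|y)_h$. For small $\varepsilon>0$, Frink's chain construction (see~\cite{Sch}) gives a metric $\rho$ on $H$ such that
\[
\tfrac14e^{-\varepsilon(x|y)_1}\leq\rho(x,y)\leq e^{-\varepsilon(x|y)_1}\qquad\text{for }x\neq y\ .
\]
Let $\lambda$ be uniformly distributed in $[\frac1{10},\frac15]$, and define the \emph{cylinder}
\[
C(x,y)=\{h\in H\mid\rho(h^{-1}x,h^{-1}y)>\lambda\}\ .
\]
Cylinders are equivariant. If $x\neq y$, then $C(x,y)$ contains the vertices of $[x,y]$, and lies in the $R$-neighbourhood of $[x,y]$ for a uniform $R$.

By thinness of triangles, there is $L\geq1$ such that the boundary of every geodesic triangle is null-homologous in the Rips complex of scale $L$ on the points of $H$ lying on its sides. Given a triple $(x_0,x_1,x_2)$, call $h\in H$ \emph{bad} if it lies in an odd number of the three cylinders, or within distance $R+L$ of all three sides. We claim that the expected number of bad points is bounded independently of the triple.

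Let $o$ be a centre of the triangle. Bad points of the second kind are uniformly close to $o$. For any $h$, let $r_1\leq r_2\leq r_3$ be the three numbers $\rho(h^{-1}x_a,h^{-1}x_b)$. Then $h$ lies in an odd number of cylinders only if $\lambda<r_1$ or $r_2\leq\lambda<r_3$. Since $r_3-r_2\leq r_1$, this has probability at most $20r_1$. By tree approximation, the largest of the three Gromov products at $h$ equals $d(h,o)$ up to a uniform additive error. So this probability is $O(e^{-\varepsilon d(h,o)})$. Finally, for each $i$ only a uniformly bounded number of points within distance $R$ of the sides satisfy $d(h,o)=i$. Summing over $i$ proves the claim.
\end{step}

\begin{step}[The cochain]
Let $V_j$ be a copy of the $\F_2$-vector space of formal sums of an even number of finite non-empty subsets of $H$. Translation makes $V=\bigoplus_jV_j$ a graded module.

Set $S_j=\{h\in H:|\chi(h)-j|\leq L\}$. The \emph{pieces} of a subset of $H$ are the classes of the equivalence relation on it generated by $d(a,b)\leq L$. A pair $\{a,b\}$ with $d(a,b)\leq L$ \emph{crosses level $j$} if exactly one of $\chi(a),\chi(b)$ is at most $j$. Both points then belong to $S_j$. If an edge $e$ of $[x,y]$ crosses level $j$, let $Q(e)$ be the piece of $C(x,y)\cap S_j$ which contains its endpoints. Define
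\[
q_j(x,y)=\mathbf 1_{\chi(x)\leq j}\,\{x\}+\mathbf 1_{\chi(y)\leq j}\,\{y\}+\sum_{e}Q(e)\ ,
\]
where $e$ runs over the edges of $[x,y]$ which cross level $j$. The number of terms is even, so $q_j(x,y)\in V_j$. The map $q$ is equivariant and satisfies condition (a) of Proposition~\ref{criterion}.

For large $j$ we have $q_j(1,g)=\{1\}+\{g\}$. If this were $(g-1)v$ with $v\in V_j$, then $v+\{1\}$ would be a non-zero $g$-invariant finite sum of finite sets. This is impossible, so (c) holds.

To prove (b) it suffices, by the previous step, to show that $\delta q_j(x_0,x_1,x_2)=0$ when $S_j$ contains no bad point. Let $U$ be the union of the three cylinders. Every point of $U\cap S_j$ lies in exactly two of them. Two such points at distance at most $L$ lie in the same two, since otherwise each of them would be within distance $R+L$ of all three sides. Hence each $Q(e)$ is a piece of $U\cap S_j$.

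Consider the $1$-cochain on the Rips complex of $U$ which sends a pair crossing level $j$ to the piece of $U\cap S_j$ containing it, and all other pairs to zero. It is a cocycle modulo $2$, because a $2$-simplex has either no crossing edge or two crossing edges with a common vertex. Its value on the boundary of the geodesic triangle is $\delta q_j(x_0,x_1,x_2)$, and this is zero by the choice of $L$.

Theorem~\ref{hyp} now follows from Proposition~\ref{criterion}. \qed
\end{step}

\section{The integral filling volume of $3$-manifold automorphisms}\label{three:sec}

In this section $M$ is a $3$-manifold. We use geometrization and its standard consequences, such as the residual finiteness of $G$, for which we refer to~\cite{AFW}.

\subsection{Filling volume of torus twists}
Fix an integral fundamental cycle $z$ of $M$. For a self-homeomorphism $h$, let $\ell(h)$ be the least norm of an integral chain with boundary $h_*z-z$. Then $\ell(hh')\leq\ell(h)+\ell(h')$ and $\ell(h^{-1})=\ell(h)$. Changing $z$, or changing $h$ by a homotopy, alters $\ell(h)$ by an amount which is bounded independently of $h$. Moreover, $\|M\rtimes_hS^1\|_\Z\leq4\|z\|_1+\ell(h)$ by \cite[Lemma 3.1]{BF1}.

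\begin{lemma}\label{upper}
In Theorem~\ref{main}, condition $(3)$ implies condition $(2)$.
\end{lemma}

\begin{proof}
Let $D(x,r)=(x+r,r)$ be the twist of the annulus $\R/\Z\times[0,1]$, and let $c$ be the relative fundamental cycle given by the two triangles of the unit square. In \cite[Section 3.1]{BF2}, the chain $D^{4^i}_*c-c$ is filled with $O(i+1)$ simplices. The construction is stated for the torus, but it only uses horizontal translations of $\R\times[0,1]$, so it takes place in the annulus.

Let $\tau$ be a torus twist. Take the cross product of $c$ with a fundamental cycle of the circle, and complete it to a fundamental cycle of $M$ by simplices on which $\tau$ is the identity. The cross products of the fillings above show that $\ell(\tau^{4^i})=O(i+1)$. Writing $|n|$ in base $4$, we get $\ell(\tau^n)=O(\log^2(|n|+2))$.

The kernel of the map from the mapping class group of $M$ to $\out(G)$ is generated by twists along spheres~\cite[Proposition 2.1]{HW}, and is therefore finite~\cite{McC1}. So (3) gives $\ell(f^{mk})=O(\log^2k)$, and (2) follows by subadditivity.
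\end{proof}

A sequence $(g_k)_{k\geq1}$ in a group is \emph{tame} if $g_k=h_1^{n_1(k)}\cdots h_c^{n_c(k)}$ for fixed elements $h_i$ and polynomially bounded exponents. If $N$ is a $3$-manifold with a base ball, a \emph{twist automorphism} of $\pi_1N$ is an automorphism induced by a torus twist supported away from the ball. A sequence of automorphisms is \emph{twist-tame} if it is tame and the $h_i$ may be chosen to be twist automorphisms.

Sliding a ball once around an embedded loop is a torus twist, supported near the boundary of a solid torus around the loop. In particular, every inner automorphism is a twist automorphism. For the same reason, sliding a connected summand, or one end of a handle $S^2\times[0,1]$, along a loop in its complement is a torus twist.

\subsection{Hierarchies}
For a subgroup $A\leq\Gamma$ we set $A_0=A\cap G$. An element $w$ is \emph{ascending} if $\chi(w)>0$. Two ascending elements $w,w'\in A$ are \emph{parallel} in $A$ if there are $a,a'\geq1$ with $a\chi(w)=a'\chi(w')$ such that the sequence $w^{ak}(w')^{-a'k}$ is tame in $A_0$. This is an equivalence relation.

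If $\langle w,w'\rangle$ is virtually nilpotent, then $w$ and $w'$ are parallel, since for suitable $a,a'$ the Mal'cev coordinates of this sequence are polynomials in $k$. This applies in particular when $w$ and $w'$ commute modulo a cyclic normal subgroup.

\begin{defn}
A \emph{hierarchy} for $A\leq\Gamma$ is defined by induction on its depth. In depth zero we call $A$ \emph{terminal}, and we require that all its ascending elements be parallel. In positive depth, a hierarchy consists of an action of $A$ without inversions on a tree $T_A$, together with an equivariant choice of hierarchies of smaller depth for the vertex stabilizers $A_v$. We require that:
\begin{itemize}
\item[(H1)] every edge stabilizer $A_e$ contains an ascending element, and $A_0$ contains an element acting loxodromically;
\item[(H2)] there are $L\geq1$ and a cyclic, possibly trivial, normal subgroup of $A$ which contains every element of $A_0$ fixing a segment of length $L$;
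\item[(H3)] either $T_A$ is the Bass--Serre tree of a one-edge free splitting of $A_0$ with non-trivial vertex groups, or, for every edge $e$ and endpoint $v$, the hierarchy of $A_v$ has depth at most one and $A_e$ lies in one of its terminal groups.
\end{itemize}
The groups which occur, each remembered with its position in the hierarchy, are the \emph{blocks} of $A$. They include $A$ itself.
\end{defn}

\begin{defn}
An ascending element $w\in A$ is \emph{wild in $A$} if it belongs to a block $B$ of $A$, acts loxodromically on $T_B$, and its axis contains a segment whose pointwise stabilizer in $B$ lies in $G$. Otherwise it is \emph{mild in $A$}. An edge $e$ of one of the trees is \emph{wild} if some ascending element of its stabilizer is wild in the block at one of the endpoints of $e$.
\end{defn}

By (H3), only edges of free splittings can be wild. Replacing $f$ with $f^m$ replaces every block with its intersection with $\chi^{-1}(m\Z)$. The result is again a hierarchy, with the same groups $A_0$ and the same wild edges.

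\begin{lemma}\label{parallel}
If a hierarchy for $A$ has no wild edge, then any two mild elements of $A$ are parallel.
\end{lemma}

\begin{proof}
We argue by induction on the depth, the terminal case being part of the definition. Ascending elements fixing edges at a vertex $v$ are mild in $A_v$, hence parallel. By (H1) and the connectedness of $T_A$, all ascending elements which fix an edge belong to a single class. A mild element which fixes a vertex $v$ is mild in $A_v$, so it belongs to this class too.

Let $w$ be mild and loxodromic. Take a segment $J$ of its axis such that $J\cap wJ$ has length at least $L$. Since $w$ is mild, some ascending element $s$ fixes $J$. The commutator $wsw^{-1}s^{-1}$ lies in $A_0$ and fixes $J\cap wJ$. By (H2), $w$ and $s$ commute modulo a cyclic normal subgroup, so they are parallel.
\end{proof}

\subsection{Wild edges}
The following result is the source of positive filling volume in polynomial growth.

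\begin{prop}\label{wild}
If $\Gamma$ has a hierarchy with a wild edge, then there is a map $q$ as in Proposition~\ref{criterion}. In particular, $\fvz(f)>0$.
\end{prop}

\begin{proof}
Choose a wild edge $e=[u,v]$, in the tree of a block $A$, as deep in the hierarchy as possible. Let $w\in A_e$ be wild in $B=A_v$. The hierarchy of $B$ then has no wild edge. Since $\chi$ is injective on $A_e$, we may assume after passing to a power of $f$ that $A_e=\langle w\rangle$. (It is for this power that we construct $q$.) Let $B^*$ be a block of $B$, and $\sigma\subset T_{B^*}$ a non-degenerate segment, which witness that $w$ is wild. Let $\xi\in\partial T_{B^*}$ be the attracting end of $w$. Every ray towards $\xi$ contains $w^n\sigma$ for large $n$, so
\begin{equation}\label{ray}
\text{no ascending element fixes a ray towards $\xi$ pointwise.}
\end{equation}

\setcounter{step}{0}
\begin{step}[Projections]
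For a terminal block $P$, let $\Omega(P)$ be a point. For any other block, set
\[
\Omega(P)=\partial T_P\sqcup\bigsqcup_{v'}\Omega(P_{v'})\ ,
\]
where $v'$ runs over the vertices of $T_P$. The group $\Gamma$ acts on $\Omega=\Omega(\Gamma)$. Let $X\subseteq\Omega$ consist of the points given by terminal blocks and of the attracting ends of ascending loxodromic elements of the other blocks.

For every edge $e'$ of a tree $T_P$, with endpoint $v'$, there is a point $p(e',v')\in X\cap\Omega(P_{v'})$ fixed by $P_{e'}$. In the second case of (H3) this is clear. In the first case $P_{e'}$ is generated by an ascending element. We follow vertices fixed by this element down the hierarchy, until we reach a terminal block or a tree on which it is loxodromic. We choose these points equivariantly, and so that $p(e,v)=\xi$.

For $x\in\Omega(P)$, let $\bar x=x$ if $x\in\partial T_P$, and $\bar x=v'$ if $x\in\Omega(P_{v'})$. We retract $\Omega(P)$ onto $\Omega(P_{v'})$ by sending a point $x$ with $\bar x\neq v'$ to $p(e',v')$, where $e'$ is the first edge on the way from $v'$ to $\bar x$. Composing these retractions gives an equivariant family of projections $\pi_P\colon\Omega\to\Omega(P)$, which preserve $X$. Let $[x,y]_P$ be the geodesic of $T_P$ between $\overline{\pi_Px}$ and $\overline{\pi_Py}$. It is empty if these are the same end.
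\end{step}

\begin{step}[The cochain]
Regard the translates $\gamma\sigma$, for $\gamma\in\Gamma$, as unoriented segments in the disjoint union of all the trees. The stabilizer of $\sigma$ lies in $G$, so $\gamma\sigma$ has a well-defined \emph{level} $\chi(\gamma)$. Let $V_j$ be the $\F_2$-vector space with basis the translates of level $j$. For $x,y\in X$, let $q(x,y)$ be the sum of all the translates which are contained in one of the geodesics $[x,y]_P$.

We claim that, for every $j$, only finitely many terms have level at most $j$. This shows that $q$ takes values in $\prod_jV_j$ and satisfies condition (a). We prove the claim for the terms coming from the hierarchy of a block $P$, by induction on its depth. The hierarchy of $P_{v'}$ contributes only if $v'\in[x,y]_P$. So the claim follows by induction when this geodesic is finite. Each infinite end of the geodesic is the attracting end of an ascending element $s$. By equivariance, the terms coming from a sufficiently distant tail form a set $\bigcup_{n\geq0}s^nQ$, where $Q$ satisfies the claim. Since $\chi(s)>0$, the union satisfies it too.
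\end{step}

\begin{step}[The coboundary]
Given three distinct points of $\Omega(P)$, their images in $T_P\cup\partial T_P$ have a median vertex. At any other vertex $v'$, two of the images lie in the same direction, so two of the points have the same projection to $\Omega(P_{v'})$. It follows that, for a triple in $X$, at most one block in each generation of the hierarchy receives three distinct projections. In particular, at most one translate of $B^*$ does.

In the trees of all the other translates, the three geodesics cancel modulo $2$. In the remaining tree, a segment lies on an odd number of the three geodesics only if it lies on one of them and passes through the median. Hence $|\delta q|$ is at most $3(\operatorname{length}\sigma+1)$, and condition (b) holds.
\end{step}

\begin{step}[Non-triviality]
By (H1), some $a\in B_0$ is loxodromic on $T_B$. We have $a\xi\neq\xi$. This is clear if $B^*\neq B$. If $B^*=B$ and $a\xi=\xi$, then some $w^ia^j$ with $i>0$ fixes a ray towards $\xi$, contradicting~\eqref{ray}.

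We also have $\pi_{B^*}(a\xi)\neq\xi$. Otherwise $\xi=p(e',v')$ for an edge $e'$ in the hierarchy of $B$, and an ascending element $w'$ of the stabilizer of $e'$ fixes $\xi$. By~\eqref{ray}, $w'$ is loxodromic on $T_{B^*}$, and its axis contains $w^n\sigma$ for large $n$. Then $e'$ is wild, which is not the case.

Take a non-trivial $c\in(A_u)_0$, and set $g=ac$ and $x=p(e,u)$. Since $A_0$ acts freely on the edges of $T_A$, the element $g$ has translation length $2$, and its axis passes through $u$, $v$ and $gu=au$. The projections of $x$ and $gx$ to $\Omega(B)$ are $\xi$ and $p(ae,v)=a\xi$. So $w^n\sigma$ occurs in $q(x,gx)$ for all large $n$.

For $i\neq0$, the segment $g^iw^n\sigma$ lies in the hierarchy of the vertex $g^iv$. This vertex is not on $[u,gu]$, so the segment does not occur in $q(x,gx)$. The sum of the coefficients over the $\langle g\rangle$-orbit of $w^n\sigma$ thus equals $1$ on $q_j(x,gx)$, where $j=n\chi(w)$. The same sum vanishes on $(g-1)V_j$. This proves condition (c). \qedhere
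\end{step}
\end{proof}

\subsection{Construction of a hierarchy}
We show that $\Gamma$ virtually has a hierarchy whenever $\fvz(f)=0$. In this subsection $A\leq\Gamma$ contains ascending elements, $A_0$ is a free factor of $G$, and $\phi$ is the automorphism of $A_0$ induced by a lift of the positive generator of $A/A_0$.

\begin{lemma}\label{split}
Suppose that $\fvz(f)=0$ and that $A_0$ is a non-trivial free product. After passing to a power of $f$, the group $A$ acts without inversions on the Bass--Serre tree of a one-edge free splitting of $A_0$, and \textup{(H1)--(H3)} hold.
\end{lemma}

\begin{proof}
We apply the train track theorem for free products~\cite[Section 8]{FM}, relative to a maximal invariant proper free factor system. It gives a non-trivial minimal $A_0$-tree $T$ with trivial edge stabilizers, and a $\phi$-equivariant map $F\colon T\to T$ whose iterates send every edge injectively onto an edge path. Either $F$ is a simplicial automorphism, or the lengths of these paths grow exponentially. In the first case, we pass to a power which preserves each orbit of oriented edges, and we collapse all the orbits of edges but one. This gives the required tree, so it remains to exclude the second case.

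For every freely indecomposable free factor $P\not\cong\Z$ of $G$, take the intersection of its subgroups of index at most $m$. These intersections generate a characteristic subgroup $K_m$ of $G$. The group $\overline G=G/K_m$ is a free product of finite groups and a free group, and the image $\overline A_0$ of $A_0$ is a free factor of it. The $K_m$ decrease, and by residual finiteness their intersection is trivial. Since $K_m\cap A_0$ is generated by elements fixing vertices of $T$, the quotient $\overline T=T/(K_m\cap A_0)$ is an $\overline A_0$-tree with trivial edge stabilizers. The map $F$ descends to a map $\overline F$.

Recall that a pair of directions at a vertex is \emph{legal} if no iterate of the map identifies them. Distinct directions in the same orbit are never identified, because the group acts freely on directions and $\phi$ is injective. Let $\nu$ be the number of orbits of directions. Two orbits which merge under iteration do so within $\nu$ steps. So a pair is legal as soon as the $\nu$-th iterate does not identify it. The same holds in $\overline T$, with the same $\nu$.

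The images of the edges under $F$ cross finitely many orbits of pairs, all of them legal. For large $m$ these pairs therefore stay legal in $\overline T$, and all the iterates of $\overline F$ are injective on edges. A long image of an edge contains two coherently oriented edges in the same orbit. The element taking one to the other has a legal axis, so its translation length grows exponentially under iteration. Its conjugacy class then grows exponentially in $\overline A_0$, hence in $\overline G$.

Consequently, a characteristic free subgroup of finite index in $\overline G$ carries an exponentially growing automorphism. The mapping torus of such an automorphism is residually finite, and is hyperbolic relative to proper subgroups~\cite{DL,Ghosh}. Theorem~\ref{hyp}, applied to the corresponding cover of $M$, gives $\fvz(f)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{prime}
Suppose that $f$ has no expanding virtual eigenvalue, and that $A_0=\pi_1N$ for a prime summand $N$ of $M$. After passing to a power of $f$, the group $A$ has a hierarchy without wild edges, and a mild element $t$ such that conjugation by $t^k$ is a twist-tame sequence of automorphisms of $\pi_1N$.
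\end{lemma}

\begin{proof}
We pass to powers without further mention. If $\phi$ has finite order in $\out(A_0)$, then $A=A_0\times\langle t\rangle$ is terminal, and we are done. This covers $S^1\times S^2$ and the spherical, hyperbolic and Sol manifolds.

If $N$ is the $3$-torus, Kronecker's theorem shows that $\phi$ is unipotent. Then $A$ is nilpotent, hence terminal. In a suitable basis, $\phi^k$ is a product of powers of three elementary matrices with polynomial exponents, and elementary matrices are twist automorphisms.

In the remaining cases, $\phi$ is induced by a homeomorphism $h$ of $N$ which preserves each JSJ torus, each JSJ piece, and a Seifert fibration of each non-hyperbolic piece. The family of tori may be empty.

Suppose that the map induced on some base orbifold has an Anosov or pseudo-Anosov component. Then a power of it has an eigenvalue of modulus greater than one on the first homology of a finite surface cover $\Sigma$. In the pseudo-Anosov case this is a theorem of Liu~\cite{Liu}. The group $\pi_1N$ induces the full profinite topology on its JSJ pieces~\cite[Theorem A]{WZ}, and it is a retract of $G$. So there is a finite characteristic cover $M'$ of $M$ in which a component $N'$ of the preimage of the piece maps onto a finite cover of $\Sigma$. A power of the eigenvalue occurs on $H_1(N';\R)$. The kernel of $H_1(N';\R)\to H_1(M';\R)$ comes from the boundary tori. On these all the eigenvalues are roots of unity, since the fibre slopes are preserved. So the eigenvalue survives in $H_1(M';\R)$, contrary to our hypothesis.

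Hence $h$ induces a multitwist on each base. Let $D$ be a product of twists along disjoint vertical tori which lifts these multitwists, and put the base ball in a piece, away from these tori. Let $\mathcal V$ be the group of automorphisms generated by the twists along the JSJ tori and by the twists along vertical tori in the direction of the fibre. By the description of the mapping class group of $N$ in \cite[\S\S25, 27]{Joh} and~\cite{McC2}, we may assume that $\phi=\beta D_*$ with $\beta\in\mathcal V$.

Twists in the fibre direction depend only on the homology class of the corresponding curve in the punctured base, and they do so additively. Thus $\mathcal V$ is a finitely generated abelian group, on which $D_*$ acts unipotently by conjugation. It follows that
\[
\phi^k=\Big(\prod_{i=0}^{k-1}D_*^i\beta D_*^{-i}\Big)D_*^k
\]
is twist-tame.

We now describe the hierarchy. If there are JSJ tori, we start with the JSJ tree. The action of the torsion-free group $A_0$ on it is acylindrical~\cite[Lemma 2.4]{WZ}, which gives (H2). The block of a hyperbolic piece has a central ascending element, and the block of a Seifert piece with Euclidean base is virtually nilpotent. These blocks are terminal.

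Consider a Seifert piece with hyperbolic base and fibre subgroup $Z$. If its multitwist is trivial, then its block has an ascending element which is central modulo $Z$, so it is terminal. Otherwise, its block acts on the tree dual to the twisting curves, which we take to be essential, non-peripheral and pairwise non-parallel. The vertex blocks of this tree are terminal, for the reason just given. An element of the orbifold group which fixes a segment of length three is trivial, as otherwise it would translate along two distinct geodesics of the hyperbolic plane. So (H2) holds with the subgroup $Z$.

Condition (H1) is clear for all these trees. The second alternative of (H3) holds, since each boundary torus lies in a single component of the complement of the twisting tori. In particular there are no wild edges. Finally, the element $t$ inducing $\beta D_*$ fixes the vertices which contain the base point. In any other vertex block of the JSJ tree containing it, $t$ fixes an incident edge. So $t$ is mild.
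\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (1), and (3) implies (2) by Lemma~\ref{upper}. Suppose that $\fvz(f)=0$, so that $f$ has no expanding virtual eigenvalue.

We apply Lemma~\ref{split} to $\Gamma$, then to the vertex stabilizers, and so on. The process stops by Grushko's theorem. By Stallings' proof of Kneser's conjecture~\cite[Chapter 7]{Hempel}, each of these free splittings is realized by an embedded sphere. So every group $A_0$ obtained in this way is the fundamental group of a summand of $M$, and at the last stage the summand is prime. We then apply Lemma~\ref{prime}. After passing to a power of $f$, this produces a hierarchy for $\Gamma$. By Proposition~\ref{wild}, it has no wild edge.

We prove the following claim for the blocks $A$ which correspond to summands, starting from the prime ones: \emph{$A$ has mild elements, and for each mild $w\in A$ there is $m\geq1$ such that conjugation by $w^{mk}$ is twist-tame on $A_0$.} For $A=\Gamma$ this gives (3).

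By Lemma~\ref{parallel}, and since inner automorphisms are twist automorphisms, it suffices to prove the claim for one mild element. For prime summands this is done in Lemma~\ref{prime}. Otherwise, let $s$ be an ascending element fixing an edge $e$ of $T_A$. Every vertex fixed by $s$ is an endpoint of an edge fixed by $s$, so $s$ is mild in $A$.

Suppose first that $A_0=B_0*C_0$, where $B$ and $C$ are the blocks at the endpoints of $e$. Conjugation by $s$ preserves both factors. A torus twist of either summand, supported away from the base ball, extends by the identity to the connected sum. So the claim for $A$ follows from the claims for $B$ and $C$.

Suppose next that $A_0=B_0*\langle x\rangle$, where $e=[v,xv]$ and $B=A_v$. Both $s$ and $s'=x^{-1}sx$ fix edges at $v$, so they are mild in $B$. For a suitable $m$, conjugation by $s^{mk}$ is a twist-tame sequence $\alpha_k$ on $B_0$, and by Lemma~\ref{parallel} the sequence $u_k=(s')^{mk}s^{-mk}$ is tame in $B_0$.

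For $u\in B_0$, let $\theta(u)$ be the automorphism which fixes $B_0$ and sends $x$ to $xu$. It is induced by sliding one end of the handle, so it is a twist automorphism. Moreover, $\theta$ is a homomorphism. Since $s^{mk}xs^{-mk}=xu_k$, conjugation by $s^{mk}$ on $A_0$ equals $\theta(u_k)\circ(\alpha_k*\id)$. The first factor is twist-tame. So is the second, as one sees by attaching the handle inside the base ball. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
Suppose that $\fvz(f)=0$, and let $w\in\Gamma$ be mild for the hierarchy above. For $g\in G$, the conjugate $gwg^{-1}$ is also mild. By Lemma~\ref{parallel}, the sequence
\[
w^{mk}gw^{-mk}=w^{mk}(gwg^{-1})^{-mk}\cdot g
\]
is tame for some $m$. Hence $f_*$ has polynomial growth. If $G$ is free, then the terminal blocks are abelian and the subgroups in (H2) are trivial. The proof of Lemma~\ref{parallel} then joins $w$ to $gwg^{-1}$ by a chain of ascending elements in which consecutive terms commute. So the exponents are linear in $k$, and $f_*$ has at most linear growth.

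Conversely, polynomial growth excludes expanding virtual eigenvalues. If $M$ is irreducible, Lemma~\ref{prime} then gives condition (3) of Theorem~\ref{main}.

Finally, suppose that $G$ is free and $f_*$ has at most linear growth. Then a power of $f_*$ is a Dehn twist automorphism, i.~e.~a product of commuting twists along the cyclic edge groups of a splitting of $G$ (see~\cite{KLV}). By the description of one-edge cyclic splittings of free groups due to Shenitzer and Swarup~\cite{Swarup}, each of these twists has one of two forms. Either $G=P*Q$ and it conjugates $Q$ by an element of $P$, or $G=P*\langle x\rangle$ and it multiplies $x$ by an element of $P$. In both cases it fixes $P$, and is induced by a slide. So condition (3) holds again.
\end{proof}

\section{Filling volumes and topological entropy}\label{entropy:sec}

\subsection{A diffeomorphism with zero entropy}
We realize the quadratically growing automorphism $x\mapsto xy$, $y\mapsto yz$, $z\mapsto z$ of $F_3$. Its mapping torus has fundamental group $\Gamma=\langle B,x\mid x^{-1}tx=yt\rangle$, where
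\[
B=\langle y,z,t\mid tyt^{-1}=yz,\ tzt^{-1}=z\rangle\ .
\]

\begin{proof}[Proof of Theorem~\ref{zero}]
Splitting first along $x$ and then along $y$ gives a hierarchy for $\Gamma$, whose terminal blocks are conjugate to $\langle z,t\rangle\cong\Z^2$. The element $w=yt$ fixes an edge of the first tree. It is loxodromic on $T_B$, and its axis contains two consecutive edges with stabilizers $\langle zt\rangle$ and $\langle t\rangle$. These subgroups intersect trivially, so the hierarchy has a wild edge.

The cochain of Proposition~\ref{wild} only depends on $\Gamma$ and $\chi$, and it pulls back under epimorphisms which are compatible with $\chi$. So it suffices to realize $(\Gamma,\chi)$ by a diffeomorphism of a $3$-manifold with zero entropy. For $n>3$, we then take the product with the identity of $S^{n-3}$.

Let $S$ be a one-holed torus, and let $S'$ be the complement of a collar of $\partial S$. Let $D$ be a standard smooth Dehn twist, supported in the interior of $S'$, which induces $y\mapsto yz$, $z\mapsto z$. The manifold $N=(S\times S^1)\cup(\partial S\times D^2)$ has fundamental group $\pi_1S$. Let $\psi_r$ be the flow of a vector field on $S^1$ with exactly one zero. Choose a smooth function $\beta\colon S\to[0,1]$ which is equal to $1$ on $S'$ and to $0$ near $\partial S$. Define
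\[
f_0(p,\theta)=(D(p),\psi_{\beta(p)}(\theta))
\]
on $S\times S^1$, and extend $f_0$ by the identity. Both $D$ and the fibre maps have zero entropy, so $\htop(f_0)=0$ by Bowen's inequality for skew products~\cite[Theorem 17]{Bowen}. The mapping torus of $f_0$ has fundamental group $B$, and the orbit of a point of $\partial S\times D^2$ represents $t$.

The flow identifies the complement of its fixed point with $\R$, and on $S'\times\R$ we have $f_0(p,r)=(D(p),r+1)$. The quotient $(S'\times\R)/\langle f_0\rangle$ is an orientable $3$-manifold with boundary, and its fundamental group is naturally identified with $B$. Represent $yt$ by a smoothly embedded circle in its interior. Since $\chi(yt)=1$, a tubular neighbourhood of this circle lifts to an invariant tube $U\cong\R\times D^2$, on which $f_0(s,u)=(s+1,u)$.

We replace $f_0$ on $U$ with a map $(s,u)\mapsto(F_u(s),u)$. Here $F_u$ is a smooth family of increasing diffeomorphisms of $\R$, such that $F_u(s)=s$ near $(0,0)$, and $F_u(s)=s+1$ outside a compact subset of the interior of $U$. The result is a diffeomorphism $f_1$ isotopic to $f_0$. It is the identity near a point of $U$ whose orbit in the mapping torus represents $yt$.

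An ergodic invariant probability measure for $f_1$ is carried either by $U$, where all recurrent points are fixed, or by $N\setminus U$, where $f_1=f_0$. By the variational principle, $\htop(f_1)=0$.

Finally, remove two small balls near which $f_1$ is the identity, one in $\partial S\times D^2$ and one in $U$, and glue the two boundary spheres. We obtain a diffeomorphism $f$ of $\#_3(S^1\times S^2)$ with zero entropy. By van Kampen's theorem, the fundamental group of its mapping torus is $\Gamma$.
\end{proof}

\subsection{Bounded entropy and unbounded simplicial volume}
The idea is to lift to a fixed fibre bundle a sequence of bounding pair maps on which the Johnson homomorphism~\cite{Johnson} is unbounded.

\begin{proof}[Proof of Theorem~\ref{real}]
Let $\psi$ be a diffeomorphism of a surface $\Sigma$ in a pseudo-Anosov mapping class. Let $Y\to\R/\Z$ be its mapping torus, with suspension flow $\psi_r$. Since $Y$ is hyperbolic, the product $W=Y\times Y\times Y$ satisfies $\|W\|\geq\|Y\|^3>0$. We have a bundle $P\colon W\to\R^3/\Z^3$ with fibre $\Sigma^3$, and an action $\Phi$ of $\R^3$ on $W$ which covers the action by translations.

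Let $S$ be the surface of genus $3$, with a symplectic basis $a_i,b_i$ of $H_1(S;\Z)$. Define $\rho\colon H_1(S;\Z)\to\Z^3$ by $\rho(a_i)=e_i$ and $\rho(b_i)=0$. Let $M$ be the pull-back of $W$ under a smooth map $S\to\R^3/\Z^3$ inducing $\rho$. This is an aspherical $8$-manifold. Up to diffeomorphism it does not depend on the map, since any two such maps are homotopic.

Fix $N\geq1$. The classes $x=Na_1-b_2$ and $y=a_2$ satisfy $x\cdot y=1$, and they are orthogonal to $a_3$ and $b_3$. The mapping class group of $S$ surjects onto $\mathrm{Sp}(6,\Z)$. So we can write $S$ as the union of two two-holed tori $S_0,S_1$ and two annuli, in such a way that both annuli have core $a_3$, and $x,y$ are represented by curves in $S_1$ meeting once. Give each annulus coordinates $(\theta,r)\in\R/\Z\times[0,1]$, with $\theta$ oriented as $a_3$, and with $r=i$ on the side of $S_i$.

Choose a smooth map $h=(h_1,h_2,h_3)\colon S\to\R^3/\Z^3$ which induces $\rho$ and is equal to $(0,0,\theta)$ on both annuli. We use the model
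\[
M=\{(s,w)\in S\times W\mid h(s)=P(w)\}\ .
\]
Let $\lambda\colon S\to[0,1]$ be a smooth function which equals $i$ near $S_i$ and only depends on $r$ in the annuli. Let $g$ be the diffeomorphism of $S$ given by $(\theta,r)\mapsto(\theta+\lambda(r),r)$ on the annuli and by the identity elsewhere. Then $h\circ g=h+\lambda e_3$, so the formula
\[
f_N(s,w)=\big(g(s),\Phi_{\lambda(s)e_3}(w)\big)
\]
defines an orientation-preserving diffeomorphism of $M$.

We first compute its entropy. The manifold $M$ is partitioned into compact invariant sets of three kinds:
\begin{itemize}
\item the fibres over points of $S_0$, where $f_N$ is the identity;
\item the fibres over points of $S_1$, where $f_N$ is conjugate to $\id\times\id\times\psi$;
\item the preimages of the circles $\R/\Z\times\{r\}$ with $0<r<1$, which are copies of $\Sigma\times\Sigma\times Y$ on which $f_N=\id\times\id\times\psi_{\lambda(r)}$.
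\end{itemize}
On these sets the entropy is $0$, $\htop(\psi)$ and $\lambda(r)\htop(\psi)$, respectively. They are the fibres of an invariant Borel map to a standard Borel space, so every ergodic measure is carried by one of them. By the variational principle, $\htop(f_N)=\htop(\psi)$.

We now estimate the simplicial volume. We form mapping tori by identifying $(p,0)$ with $(f_N(p),1)$. The formula $(s,w,\tau)\mapsto\Phi_{(1-\tau)\lambda(s)e_3}(w)$ then defines a map $M\rtimes_{f_N}S^1\to W$. This is a map of $\Sigma^3$-bundles which is a diffeomorphism on each fibre, and it covers
\[
u\colon S\rtimes_gS^1\to\R^3/\Z^3\,,\qquad u(s,\tau)=h(s)+(1-\tau)\lambda(s)e_3\ .
\]
The two maps therefore have the same degree, whose absolute value is
\[
\Big|\int_S\lambda\,dh_1\wedge dh_2\Big|=\Big|\int_{S_1}dh_1\wedge dh_2\Big|=N\ .
\]
Indeed, $(h_1,h_2)$ is constant on the annuli, and it sends $x$ and $y$ to $(N,0)$ and $(0,1)$. Hence
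\[
\|M\rtimes_{f_N}S^1\|\geq N\,\|W\|\ .
\]

This proves the theorem for $n=8$. For $n\geq10$, take the product with the identity of a hyperbolic manifold of dimension $n-8$. The entropy does not change, and the simplicial volume of a product is at least the product of the simplicial volumes.
\end{proof}

\end{document}
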